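\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\GS}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Hull}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Oscillation about the critical power forces existence in semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonlinearity of critical Sobolev growth with primitive $F$. In dimensions three and four we prove that, if $F(s)/s^{2^*}$ has no limit at infinity and has a positive upper limit, then $-\Delta u=f(u)$ has infinitely many positive solutions in every bounded $C^1$ domain, provided that $f$ is dominated near zero by the first eigenvalue. Neither the inequality $c<c_\infty$ between mountain pass levels nor the Ambrosetti--Rabinowitz condition is assumed. In particular, the pure power is the only selfsimilar nonlinearity, positive somewhere, for which Poho\v{z}aev's nonexistence theorem holds. The proof rests on a rigidity theorem: only the critical power has ground states that connect all scales. Non-autonomous problems, problems on $\R^N$, and partial results in higher dimensions are included.
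\end{abstract}

\section{Introduction}

This paper concerns positive solutions of
\begin{equation}\label{eq}
-\Delta u=f(x,u),\qquad u\in\D_0^{1,2}(\Omega),
\end{equation}
where $\Omega\subset\R^N$, $N\ge3$, and $f(x,s)$ grows like $s^{2^*-1}$, $2^*=\frac{2N}{N-2}$. Critical sequences for this problem may concentrate. The customary way to exclude this is to show that the mountain pass level $c$ of \cite{AR} lies strictly below the corresponding level $c_\infty$ of the asymptotic problems. We show that for oscillating nonlinearities solutions exist whether or not this inequality holds.

\subsection{Problems with homogeneity}

For $f=s^{2^*-1}$ there is no positive solution in a star-shaped domain \cite{Poh}. The asymptotic problem has a ground state at every scale, and a concentrating function can lower its energy by concentrating further. Existence is restored by a lower order term that gives $c<c_\infty$, as in Brezis and Nirenberg \cite{BN} and Lions \cite{Lions}, or by the topology of the domain, as in Bahri and Coron \cite{BC}. In dimension three even a positive linear term may be too weak \cite{BN}.

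\subsection{Problems without homogeneity}

Extremals of Sobolev inequalities with a general critical integrand were studied by Flucher and M\"uller \cite{FM}. The work closest to ours is that of Tintarev \cite{T}, who treated nonlinearities oscillating about the critical power. The model is a \emph{selfsimilar} primitive $F$, one for which $F(s)/s^{2^*}$ is periodic in $\log s$. He obtained ground states on $\R^N$, noted that Poho\v{z}aev's identity requires some oscillation for their existence, and solved \eqref{eq} under $c<c_\infty$ and the Ambrosetti--Rabinowitz condition. This approach was developed by do \'O and Ferraz \cite{dOF} and Ferraz \cite{Fe}. It does not reach the model case $-\Delta u=F'(u)$ in a bounded domain, where the inequality $c<c_\infty$ is false.

We prove that oscillation alone is sufficient. For an autonomous nonlinearity with $|f(s)|\le C(s+s^{2^*-1})$ and $\limsup_{s\to0}f(s)/s<\lambda_1(\Omega)$ the result reads as follows. \emph{If $N=3$ or $N=4$ and
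\begin{equation}\label{osc}
\liminf_{s\to\infty}\frac{F(s)}{s^{2^*}}<\limsup_{s\to\infty}\frac{F(s)}{s^{2^*}},\qquad
\limsup_{s\to\infty}\frac{F(s)}{s^{2^*}}>0,
\end{equation}
then \eqref{eq} has infinitely many positive solutions in every bounded $C^1$ domain.} The amplitude and the shape of the oscillation are arbitrary. For example, $-\Delta u=u^5(1+\eps\sin\log u)$ has infinitely many positive solutions in a ball of $\R^3$ for every $\eps\ne0$, and none for $\eps=0$.

Infinitely many solutions are known to exist when $F(s)/s^2$ oscillates strongly; see Omari and Zanolin \cite{OZ}, and \cite{MT} for recent results. That mechanism is not available here, since $f(s)/s$ may be increasing. Our solutions are concentrated copies of ground states of asymptotic problems. We obtain them by a local deformation argument of the kind that Byeon and Jeanjean \cite{BJ} used for singularly perturbed problems, with the scale playing the part of the position. This works in every dimension as soon as the ground states do not connect all scales.

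The main difficulty is to show that such a connection occurs only for the pure power. The characterizations of the critical power by Li and Zhang \cite{LZ} and by Jleli and Samet \cite{JS} assume a pointwise or integral monotonicity of $f(s)/s^{2^*-1}$, whereas we allow an arbitrary bounded quotient. We construct a functional that increases along any connecting family of ground states and is stationary only for the power. The construction works for $N=3,4$. For $N\ge5$ we obtain existence under additional conditions on the oscillation, and we do not know whether \eqref{osc} alone suffices.

The paper is arranged as follows. Section 2 collects properties of ground states on $\R^N$. Section 3 proves the rigidity theorem. Section 4 treats non-autonomous problems in bounded domains and on $\R^N$. An elementary inequality used in Section 3 is proved in the Appendix. The main results are Theorem~\ref{rigid} and Theorem~\ref{main}, and the case $N\ge5$ is covered by Theorem~\ref{high}.

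\section{Autonomous critical problem}

We write $p=2^*$, $\D=\D^{1,2}(\R^N)$, $\|u\|^2=\int|\nabla u|^2$, and $\omega=|S^{N-1}|$. For $t>0$ let
$$
\delta_tu=t\,u(t^{\frac2{N-2}}\,\cdot),\qquad \Phi_t(s)=t^{-p}\Phi(ts).
$$
The dilations $\delta_t$ are unitary on $\D$, and $\int\Phi(\delta_tu)=\int\Phi_t(u)$.

Fix $M,\kappa>0$. Let $\F$ be the set of locally Lipschitz functions $\Phi$ on $\R$ that vanish for $s\le0$ and satisfy
\begin{equation}\label{class}
|\Phi'(s)|\le M|s|^{p-1}\ \text{ a.e.},\qquad \int_{\R^N}\Phi(u)\le\kappa\|u\|^p\ \text{ for all }u\in\D.
\end{equation}
This set is compact under locally uniform convergence and invariant under $\Phi\mapsto\Phi_t$. Define $E$ and $c_\infty$ by
$$
p\kappa E^{p/2-1}=1,\qquad c_\infty=E/N.
$$
The \emph{ground states} of $\Phi\in\F$ are the elements of
$$
\GS(\Phi)=\Big\{U\in\D:\ \|U\|^2=E,\ \int\Phi(U)=E/p\Big\}.
$$
They give equality in \eqref{class}, so $\GS(\Phi)$ is empty if $\kappa$ is not the best constant for $\Phi$. The set $\B=\bigcup_{\Phi\in\F}\GS(\Phi)$ is invariant under shifts and dilations. We call $\max U$ the \emph{height} of $U$.

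\begin{lemma}\label{basic}
{\rm(i)} Every $U\in\GS(\Phi)$ is positive, belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$, tends to zero at infinity, and satisfies
\begin{equation}\label{EL}
|\Delta U|\le MU^{p-1},\qquad -\Delta U\,\nabla U=\nabla\Phi(U)\quad\text{a.e.}
\end{equation}

{\rm(ii)} If $\Phi_k\to\Phi$ in $\F$, $\|u_k\|^2=E$, $\int\Phi_k(u_k)\to E/p$ and $u_k\rightharpoonup U\ne0$, then $u_k\to U$ and $U\in\GS(\Phi)$.

{\rm(iii)} The set of $U\in\B$ with $U(0)=\max U=1$ is compact, both in $\D$ and in $C^1_{\rm loc}$.
\end{lemma}

\begin{proof}
(i) Since $\int\Phi(U_+)=\int\Phi(U)$, we have $U\ge0$. The function $U$ minimizes $\kappa\|u\|^p-\int\Phi(u)$. The variations $U+t\varphi$ give $|\int\nabla U\cdot\nabla\varphi|\le M\int U^{p-1}|\varphi|$, which is the first relation in \eqref{EL}. Regularity and decay follow from the Brezis--Kato theorem \cite{BK} and local estimates, and positivity from the strong maximum principle. The variations $U(x+t\eta(x))$ give the second relation.

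(ii) We have $|\Phi_k(a+b)-\Phi_k(a)-\Phi_k(b)|\le C(|a|^{p-1}|b|+|a||b|^{p-1})$. As in the Brezis--Lieb lemma \cite{BL}, it follows that
$$
\kappa E^{p/2}=\lim\Big(\int\Phi_k(U)+\int\Phi_k(u_k-U)\Big)\le\kappa\|U\|^p+\kappa(E-\|U\|^2)^{p/2}.
$$
Since $p>2$ and $U\neq0$, this forces $\|U\|^2=E$.

(iii) By \eqref{EL} a sequence in this set has a subsequence that converges in $C^1_{\rm loc}$ to some $U$ with $U(0)=1$. Now apply (ii).
\end{proof}

We will use three consequences of (iii) without further comment. The height is continuous on $\B$. Convergence in $\B$ implies convergence in $C^1_{\rm loc}$. Finally, $\langle U_k,V_k\rangle\to0$ if $U_k,V_k\in\B$ and the ratio of their heights tends to infinity.

\begin{definition}
A function $\Phi\in\F$ \emph{splits} if $\GS(\Phi)$ is the union of two disjoint closed sets $\GS^-$ and $\GS^+$, possibly empty, such that the height is bounded on $\GS^-$ and bounded away from zero on $\GS^+$.
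\end{definition}

Both sets are then shift invariant, because the shifts of a function form a connected set. The Schwarz symmetrization $U^*$ of $U\in\GS(\Phi)$ again belongs to $\GS(\Phi)$. The map $U\mapsto U^*$ is continuous on $\GS(\Phi)$, since it is continuous in $L^p$ and the norm is constant there.

\begin{lemma}\label{heights}
If $\Phi$ does not split, it has radial ground states of every height. If $\Phi$ has ground states of every height, it is strictly increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
An omitted height would split $\GS(\Phi)$. Let $U$ be a ground state of height $b$. If $\Phi$ attained its maximum over $[0,b]$ at some $a<b$, then $\min(U,a)$ would have a smaller norm than $U$ and no smaller $\int\Phi$, contrary to \eqref{class}.
\end{proof}

\section{Rigidity of the critical power}

Let $S$ be the best constant in $S\|u\|_{L^p}^2\le\|u\|^2$.

\begin{theorem}\label{rigid}
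Let $N\in\{3,4\}$. If $\Phi\in\F$ does not split, then $\Phi(s)=\kappa S^{p/2}s^p$ for $s\ge0$.
\end{theorem}

\subsection{Radial ground states}

Let $\Rad$ be the set of radially nonincreasing ground states of nondecreasing functions $\Phi\in\F$. It is closed, and compact modulo dilations. Every $U\in\Rad$ is superharmonic by \eqref{EL}. Thus $U$ is constant on a closed ball, possibly a point, and outside this ball $U'<0$ and $-\Delta U=\Phi'(U)$.

Since $U$ is monotone and belongs to $L^p$, we have $r^2U^{p-2}\to0$ as $r\to\infty$, uniformly on compact subsets of $\Rad$. Take $N/(p-1)<\theta<N-2$. Comparison with $r^{-\theta}$ for large $r$, which is legitimate by Hardy's inequality, gives $U\le Cr^{-\theta}$. Hence $\Delta U$ is integrable with uniformly small tails, and $r^{N-2}U$ tends to $-\frac1{(N-2)\omega}\int\Delta U>0$. Therefore the numbers $\mu$ and $T$ defined by
$$
\lim_{r\to\infty}r^{N-2}U(r)=e^{-\frac{N-2}2\mu},\qquad \max U=e^{\frac{N-2}2T}
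$$
depend continuously on $U\in\Rad$. A dilation adds the same constant to both, so $T-\mu$ is bounded on $\Rad$.

We use the level of $U$ as the independent variable. For $\tau<T$ put $s=e^{\frac{N-2}2\tau}$, define $r$ by $U(r)=s$, and set
$$
R=r^2e^{2\tau},\qquad \sigma=\frac{r|U'(r)|}{(N-2)U(r)}\in(0,1],\qquad Y=\frac{\sigma^2}R,\qquad q(\tau)=\frac{\Phi'(s)s^{1-p}}{2(N-2)}.
$$
With a dot for $d/d\tau$, the equation becomes
\begin{equation}\label{ode}
\dot R=\Big(2-\frac1\sigma\Big)R,\qquad \dot\sigma=\frac{N-2}2(1-\sigma)-\frac{qR}\sigma,
\end{equation}
and consequently
\begin{equation}\label{odeY}
\dot Y=\Big(\frac{N-1}\sigma-N\Big)Y-2q.
\end{equation}
The function $R$ is bounded uniformly on $\Rad$. Moreover, $|U'|\le Mr(\max U)^{p-1}$ and $\frac12U'^2\le\Phi(\max U)-\Phi(U)$. Hence
\begin{equation}\label{top}
\sigma\le CR,\qquad Y+\sigma^2\le C(T-\tau)\qquad\text{for }T-1<\tau<T.
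\end{equation}

Let $\eps=e^{\tau-\mu}$. As $\tau\to-\infty$ we have $R/\eps\to1$ and $\sigma\to1$, so that
\begin{equation}\label{integral}
\log\frac R\eps=\int_{-\infty}^\tau\Big(1-\frac1\sigma\Big)d\tau',\qquad
1-\sigma=\int_{-\infty}^\tau e^{-\frac{N-2}2(\tau-\tau')}\frac{qR}\sigma\,d\tau'.
\end{equation}
For $|\eps|<\eps_0(M,N)$ these equations are uniquely solvable by contraction, also when $e^{-\mu}$ is replaced by a complex number. Thus, for fixed $\Phi$ and $\tau$,
\begin{equation}\label{hol}
R/\eps-1\ \text{ and }\ 1-\sigma\ \text{ are holomorphic in $\eps$ and bounded by }C|\eps|.
\end{equation}
In particular, $U$ is determined by $\Phi$ and $\mu$.

Call a nondecreasing $\Phi\in\F$ \emph{complete} if it has a ground state $U_\mu\in\Rad$ for every $\mu\in\R$. A function that does not split is complete. Indeed, it is increasing by Lemma~\ref{heights}, and a value omitted by the continuous map $U\mapsto\mu(U^*)$ would split $\GS(\Phi)$.

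If $\Phi$ is complete, then $U_\mu$ is continuous in $\mu$ by compactness and uniqueness. So $T(\mu)$ is continuous and onto, $\Phi$ is strictly increasing, and $\sigma<1$ by \eqref{integral}. On the set $\{\tau<T(\mu)\}$ the functions $R,\sigma,Y$ are smooth in $\mu$, and we put
$$
\alpha=\partial_\mu\log R,\qquad \beta=R\,\partial_\mu Y,\qquad\text{so that}\quad 2\sigma\,\partial_\mu\sigma=\sigma^2\alpha+\beta .
$$
The point of these variables is that $q$ drops out when \eqref{odeY} is differentiated. We get
\begin{equation}\label{lin}
\dot\alpha=\frac{\sigma^2\alpha+\beta}{2\sigma^3},\qquad
\dot\beta=\Big(\frac{N-3}{2\sigma}-N+2\Big)\beta-\frac{N-1}2\,\sigma\alpha .
\end{equation}
Since $\partial_\mu=-\eps\partial_\eps$ and $\alpha+\beta=R\,\partial_\mu\frac{\sigma^2-1}R$, relation \eqref{hol} gives
\begin{equation}\label{asy}
\beta=1+O(\eps),\qquad \alpha+\beta=O(\eps^2)\qquad\text{as }\eps\to0.
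\end{equation}

\begin{lemma}\label{order}
If $\Phi$ is complete, then $T(\mu)$ is nondecreasing, $\beta>0$ and $\alpha+\beta\ge0$.
\end{lemma}

\begin{proof}
1. Let $\mu_1<\mu_2$, and mark the corresponding quantities by the indices $1,2$. We claim that $\sigma_1\ne\sigma_2$ at every $\tau<\min(T_1,T_2)$. Let $s$ be the level given by $\tau$, and let $V_i=U_i(r_i\,\cdot)$, so that $V_i=s$ on the unit sphere. Put
\begin{align*}
A_i&=\int_{|x|>1}|\nabla V_i|^2,& B_i&=\int_{\R^N}\Phi(\min(V_i,s))>0,\\
A_i'&=\int_{|x|<1}|\nabla V_i|^2,& B_i'&=\int_{|x|<1}\big(\Phi(V_i)-\Phi(s)\big)>0.
\end{align*}
The function $h_i(A)=\big(\kappa(A+A_i')^{p/2}-B_i'\big)^{2/p}$ is strictly concave where it is positive. Apply \eqref{class} to the function equal to $V_i$ inside the unit ball and to $V_j$ outside. This gives
$$
h_i(A_j)\ge B_j^{2/p}=h_j(A_j).
$$
Since $A_i+A_i'=r_i^{2-N}E$, the tangent line of $h_i$ at $A_i$ vanishes at
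\begin{equation}\label{root}
A_i-p\,r_i^2B_i=(N-2)\,\omega s^2\sigma_i^2 .
\end{equation}
The equality here is Poho\v{z}aev's identity for $-\Delta V_i=r_i^2\Phi'(V_i)$ in $|x|>1$.

Suppose that $\sigma_1=\sigma_2$. Then the two tangent lines have the same zero, and each lies on or above the point of contact of the other. So they coincide, and strict concavity yields $A_1=A_2$ and $B_1=B_2$. By \eqref{root}, $r_1=r_2$. The two solutions of \eqref{ode} then coincide, contrary to $\mu_1\neq\mu_2$.

2. By \eqref{integral}, $\sigma_2>\sigma_1$ for very negative $\tau$, and hence for all $\tau<\min(T_1,T_2)$. Since $\sigma_2\to0$ as $\tau\to T_2$, we get $T_2\ge T_1$.

Suppose that $Y_2<Y_1$ at some $\tau$. By \eqref{odeY},
$$
\frac d{d\tau}\big(e^{N\tau}(Y_2-Y_1)\big)=(N-1)e^{N\tau}\Big(\frac{Y_2}{\sigma_2}-\frac{Y_1}{\sigma_1}\Big),
$$
so $e^{N\tau}(Y_2-Y_1)$ decreases from then on. This is impossible, because $Y_1\to0$ as $\tau\to T_1$. Thus $\beta\ge0$. The pair $(\alpha,\beta)$ is a nontrivial solution of \eqref{lin}, so $\dot\beta\ne0$ at any zero of $\beta$. Therefore $\beta>0$.

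3. By \eqref{lin}, $\gamma=\alpha+\beta$ satisfies
$$
\dot\gamma=\Big(\frac1{2\sigma}-\frac{N-1}2\sigma\Big)\gamma+\frac{(1-\sigma)^2\big(1+2\sigma+(N-1)\sigma^2\big)}{2\sigma^3}\,\beta .
$$
The coefficient of $\gamma$ tends to $1-N/2<0$ as $\tau\to-\infty$. If $\gamma$ were negative somewhere, it would therefore tend to $-\infty$ as $\tau\to-\infty$, contrary to \eqref{asy}.
\end{proof}

\subsection{A monotone functional}

Let $m=2$ if $N=3$ and $m=5$ if $N=4$, and let $\nu=\frac N2-1-m<0$. For $0\le\xi\le1$ put
$$
\Pi(\xi)=\xi^m(1-\xi)^m,\qquad I(\xi)=m\int_0^\xi x^{m+1}(1-x)^{m-1}dx,\qquad \bar y(\xi)=\frac{1-2\xi}{\xi^2}.
$$
The function $\bar y$ maps $(0,1]$ bijectively onto $[-1,\infty)$. Define $L$ on $[-1,\infty)$ and $g$ on $(0,1]$ by
$$
L(\bar y(\xi))=\Pi(\xi)-\bar y(\xi)I(\xi),\qquad g(\sigma)=-\sigma L(\bar y(\sigma)).
$$
With $y=\bar y(\xi)$ and $k=\sqrt{1+y}=(1-\xi)/\xi$, differentiation gives
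\begin{equation}\label{Lg}
L'(y)=-I(\xi),\qquad L''(y)=\frac{m\,k^{m-2}}{2(1+k)^{2m+2}},\qquad g'(\sigma)=-\Pi(\sigma)-\frac{I(\sigma)}{\sigma^2}.
\end{equation}
Thus $L$ is positive and decreases to zero at infinity. Furthermore,
\begin{equation}\label{ends}
L(y)=-I(1)y+O(k^{m+2})\ \text{ as }y\to-1,\qquad |g(\sigma)|\le C\sigma^{m+1}.
\end{equation}

Let $\Phi$ be complete. By Lemma~\ref{order}, $y=\alpha/\beta\ge-1$. By \eqref{lin}, $\dot\beta=b\beta$ and $\dot y=Q$, where
\begin{equation}\label{bQ}
b=\frac{N-3}{2\sigma}-N+2-\frac{N-1}2\sigma y,\qquad Q=\frac{1+\sigma^2y}{2\sigma^3}-yb .
\end{equation}
The chain rule now gives
\begin{equation}\label{balance}
\partial_\tau\big(R^\nu\beta L(y)\big)=\partial_\mu\big(R^\nu g(\sigma)\big)-R^\nu\beta D(\sigma,y),
\end{equation}
where
\begin{equation}\label{D}
D(\sigma,y)=\nu y\,g(\sigma)+\frac{1+\sigma^2y}{2\sigma}g'(\sigma)-\Big(\nu\Big(2-\frac1\sigma\Big)+b\Big)L(y)-QL'(y).
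\end{equation}
Lemma~\ref{ineq} in the Appendix states that $D\ge0$, with equality only when $y=\bar y(\sigma)$.

\begin{lemma}\label{lyap}
Let $N\in\{3,4\}$ and $c_0=-I(1)/\nu$. The formula
$$
J(U)=\lim_{\tau_0\to-\infty}\Big(c_0R(\tau_0)^\nu+\int_{\tau_0}^TR^\nu g(\sigma)\,d\tau\Big)
$$
defines a continuous, dilation invariant function on $\Rad$. If $\Phi$ is complete, then $J(U_\mu)$ is nondecreasing in $\mu$, and it is constant only if $\Phi(s)=\kappa S^{p/2}s^p$.
\end{lemma}

\begin{proof}
1. By \eqref{top} and \eqref{ends}, for $T-1<\tau<T$,
\begin{equation}\label{fluxtop}
|R^\nu g(\sigma)|\le C\sigma^{\nu+m+1}=C\sigma^{N/2}\le C(T-\tau)^{N/4}.
\end{equation}
By \eqref{ode}, \eqref{hol} and \eqref{ends}, as $\tau\to-\infty$,
$$
R^\nu g(\sigma)=c_0\,\partial_\tau R^\nu+O(\eps^{N/2+1}).
$$
Both estimates are uniform on $\Rad$. Since convergence in $\Rad$ implies convergence in $C^1_{\rm loc}$, the function $J$ is well defined and continuous. A dilation only shifts $\tau$.

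2. Let $\Phi$ be complete. By \eqref{asy} and \eqref{ends},
$$
R^\nu\beta L(y)=c_0\,\partial_\mu R^\nu+O(\eps^{N/2+1})\qquad\text{as }\tau\to-\infty .
$$
Integrate \eqref{balance} over $(\tau_0,\tau_1)\times(\mu_1,\mu_2)$ with $\tau_1<T(\mu_1)$. Discard the term at $\tau_1$, using $R^\nu\beta L\ge0$. Then let $\tau_0\to-\infty$ and $\tau_1\to T(\mu_1)$. For $\mu_2$ close to $\mu_1$, in view of \eqref{fluxtop}, we obtain
$$
\int_{\mu_1}^{\mu_2}\!\!\int_{-\infty}^{T(\mu_1)}R^\nu\beta D\,d\tau\,d\mu\le J(U_{\mu_2})-J(U_{\mu_1})+C\big(T(\mu_2)-T(\mu_1)\big)^{1+N/4}.
$$
Since $T$ is continuous and monotone, summation over finer and finer partitions shows that the inequality holds for all $\mu_1<\mu_2$ without its last term. So $J(U_\mu)$ is nondecreasing.

3. If $J(U_\mu)$ is constant, then $y=\bar y(\sigma)$ everywhere. This means that
$$
\partial_\mu\log R=\frac{1-2\sigma}{\sigma(1-\sigma)}\,\partial_\mu\sigma,
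$$
so $z=\sigma(1-\sigma)/R$ depends on $\tau$ only. By \eqref{ode}, for each $\mu$,
$$
\frac{\dot z}z=\frac{1-2\sigma}\sigma\Big(\frac N2-\frac qz\Big)\qquad\text{for a.e. }\tau<T(\mu).
$$
At a given $\tau$, different values of $\mu$ give different values of $\sigma$. Hence $\dot z=0$ and $q=Nz/2$ almost everywhere, so $\Phi$ is a constant multiple of $s^p$. The constant is $\kappa S^{p/2}$, because equality is attained in \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The function $\Phi$ is complete. Since $\Rad$ is compact modulo dilations, $J$ is bounded, and $J(U_\mu)$ has finite limits $J^\pm$ as $\mu\to\pm\infty$. For either sign, choose $\mu_k\to\pm\infty$ such that $\Phi_{t_k}$ converges to some $\Phi^\pm$, where $t_k=e^{\frac{N-2}2\mu_k}$.

For every $\mu$, a subsequence of $\delta_{t_k}^{-1}U_{\mu_k+\mu}$ converges to a ground state of $\Phi^\pm$ in $\Rad$ with parameter $\mu$, and the value of $J$ on it is $J^\pm$. Thus $\Phi^\pm$ is complete and $J$ is constant along its ground states. By Lemma~\ref{lyap}, $\Phi^+=\Phi^-=\kappa S^{p/2}s^p$. It follows that $J^+=J^-$. Hence $J(U_\mu)$ is constant, and Lemma~\ref{lyap} applies to $\Phi$ itself.
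\end{proof}

\section{Non-autonomous problems in domains and in $\R^N$}

Let $N\ge3$ and $f\in C(\overline\Omega\times\R)$, with $f(x,s)=0$ for $s\le0$. We assume one of the following conditions for $s\ge0$.
\begin{itemize}
\item[(A)] $\Omega$ is a bounded $C^1$ domain, $|f(x,s)|\le C(s+s^{p-1})$, and $f(x,s)\le\ell s+Cs^{p-1}$ with $0\le\ell<\lambda_1(\Omega)$.
\item[(B)] $\Omega=\R^N$ and $|f(x,s)|\le Cs^{p-1}$.
\end{itemize}
We assume further that
\begin{equation}\label{asymp}
f(x,s)=K(x)f_0(s)+o(s^{p-1})\qquad\text{as }s\to\infty,\text{ uniformly in }x,
\end{equation}
where $f_0$ and $K$ are continuous, $K\ge0$ and $\max_{\overline\Omega}K=1$. In case (B) we require that $K$ has a limit smaller than $1$ at infinity. Changing $f_0$ for bounded $s$, we may suppose that $|f_0(s)|\le Ms_+^{p-1}$. Let $F$ and $F_0$ be the primitives of $f$ and $f_0$ in $s$ that vanish at zero. Our last standing assumption is
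$$
\limsup_{s\to\infty}F_0(s)/s^p>0 .
$$
Solutions of \eqref{eq} are the critical points of $G(u)=\frac12\|u\|^2-\int_\Omega F(x,u)$ on $\D_0^{1,2}(\Omega)\subset\D$.

Let $\Hull$ be the set of locally uniform limits of $(F_0)_{t_k}$ with $t_k\to\infty$. It is compact and dilation invariant. Put
$$
\kappa=\sup\Big\{\int\Phi(u):\ \Phi\in\Hull,\ \|u\|=1\Big\}.
$$
Then $0<\kappa<\infty$, since $\Phi(1)>0$ for some $\Phi\in\Hull$. With these $M$ and $\kappa$ we have $\Hull\subset\F$. By the scaling argument of \cite[Section 2]{T}, the number $c_\infty$ is the least mountain pass level of the asymptotic problems.

Some element of $\Hull$ has a ground state. Indeed, take a maximizing sequence $(\Phi_k,u_k)$, rescaled in $x$ so that $\|u_k\|^2=E$. Then $u_k$ does not tend to zero in $L^p$. By Theorem~\ref{cocompact} we may assume, after shifts and dilations, that it has a nonzero weak limit, and Lemma~\ref{basic}(ii) applies.

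\begin{lemma}\label{local}
There is $\rho\in(0,\sqrt E/2)$ with the following property. Let $u_k\in\D_0^{1,2}(\Omega)$, $U_k\in\B$, $\|u_k-U_k\|\le\rho$, and $\lambda_k=\max U_k=U_k(x_k)\to\infty$.
\begin{itemize}
\item[\rm(a)] If $\|u_k\|^2=E$, then $\liminf G(u_k)\ge c_\infty$.
\item[\rm(b)] If $G'(u_k)\to0$, then along a subsequence $(F_0)_{\lambda_k}\to\Phi\in\Hull$, the functions $v_k=\delta_{\lambda_k}^{-1}(u_k(\cdot+x_k))$ converge in $\D$ to some $U$, and $G(u_k)\to\|U\|^2/N\ge c_\infty$. If equality holds here, then $U\in\GS(\Phi)$ and the subsequence of $x_k$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $\eps_k=\lambda_k^{-2/(N-2)}$ and $\Omega_k=(\Omega-x_k)/\eps_k$. Let $f_k(x,s)=\lambda_k^{1-p}f(x_k+\eps_kx,\lambda_ks)$, with primitive $F_k$. We pass to subsequences as needed. By Lemma~\ref{basic}(iii), $v_k\rightharpoonup U\ne0$ and $\limsup\|v_k-U\|\le\rho$. Also $(F_0)_{\lambda_k}\to\Phi$, and $K(x_k+\eps_kx)$ tends to a constant $K_0\in[0,1]$, locally uniformly on $\Omega_k$. If $x_k\to\infty$, then $K_0<1$.

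Since $U\ne0$, the domains $\Omega_k$ converge to $\R^N$ or to a half-space. We denote the limit by $\Omega_\infty$. Then $U\in\D_0^{1,2}(\Omega_\infty)$, so there are $\phi_k\in C_0^\infty(\Omega_k)$ with $\phi_k\to U$. Put $w_k=v_k-\phi_k\rightharpoonup0$.

In case (A) we have $|\Omega_k|=C\eps_k^{-N}$. Since $\phi_k$ converges in $L^p$, this gives $\eps_k^2\int\phi_k^2\to0$. In case (B) all terms containing $\eps_k^2$ below are absent, and we read $\ell/\lambda_1(\Omega)$ as $0$. From \eqref{asymp} and Vitali's theorem,
\begin{equation}\label{limitF}
\int F_k(x,\phi_k)\to K_0\int\Phi(U)\le\kappa\|U\|^p .
\end{equation}
Considering the two signs of $w$ separately, we see that for $0\le t\le1$,
$$
f_k(x,\phi+tw)\,w\le t\,\ell\eps_k^2w^2+Ct|w|^p+C\big(\eps_k^2|\phi|+|\phi|^{p-1}\big)|w| .
$$
Fix $\theta\in(\ell/\lambda_1(\Omega),1)$. If $\rho$ is small, the Poincar\'e and Sobolev inequalities give, uniformly in $t$,
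\begin{equation}\label{coerc}
\int f_k(x,\phi_k+tw_k)\,w_k\le t\theta\|w_k\|^2+o(1).
\end{equation}

2. In case (a) let $z=\lim\|w_k\|^2\le\rho^2$, so that $\|U\|^2=E-z$. Integrating \eqref{coerc} in $t$ and using \eqref{limitF}, we obtain
$$
\limsup\int F(x,u_k)\le\kappa(E-z)^{p/2}+\tfrac12\theta z .
$$
The right hand side equals $E/p$ at $z=0$, with derivative $(\theta-1)/2<0$ there. So it does not exceed $E/p$ if $\rho$ is small. This proves (a).

3. In case (b), testing the equation with $w_k$ and using \eqref{coerc} gives $\|w_k\|^2\le\theta\|w_k\|^2+o(1)$. Hence $v_k\to U$. Testing with the negative part of $v_k$ gives $U\ge0$. The functions $f_k(x,v_k)$ converge weakly in $L^{p/(p-1)}_{\rm loc}(\Omega_\infty)$ to $h=-\Delta U$, and $|h|\le CU^{p-1}$. By \cite{BK}, $U$ is locally in $W^{2,q}$ up to $\partial\Omega_\infty$ for every $q<\infty$.

Let $\zeta\in C_0^\infty(0,\infty)$. By \eqref{asymp}, locally in $L^2$,
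$$
\zeta(v_k)f_k(x,v_k)\nabla v_k=K_0\nabla\int_0^{v_k}\zeta\,d(F_0)_{\lambda_k}+o(1).
$$
Since $\nabla v_k$ converges strongly, we may pass to the limit in the sense of distributions. We find $h\nabla U=K_0\nabla\Phi(U)$. Take the scalar product with $x-\bar x$, where $\bar x\in\partial\Omega_\infty$ if $\Omega_\infty$ is a half-space, and integrate with the usual cut-off at infinity. There is no boundary term, and we obtain Poho\v{z}aev's identity
$$
\|U\|^2=pK_0\int\Phi(U)\le pK_0\kappa\|U\|^p .
$$
Therefore $G(u_k)\to\|U\|^2/N$ and $\|U\|^2\ge E$. Equality requires $K_0=1$ and $U\in\GS(\Phi)$.
\end{proof}

\begin{theorem}\label{exist}
Let $N\ge3$. If some element of $\Hull$ splits, then \eqref{eq} has a sequence of bounded positive solutions $u_n$ with $\|u_n\|_{L^\infty}\to\infty$ and $G(u_n)\to c_\infty$.
\end{theorem}

\begin{proof}
1. Let $\Phi^0\in\Hull$ split, with $\GS(\Phi^0)=\GS^-\cup\GS^+$. Choose $a>1$ so that the heights are less than $a$ on $\GS^-$ and greater than $1/a$ on $\GS^+$. Put
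$$
\mathcal A^-=\GS^-\cup\{U\in\B:\max U\le1/a\},\qquad \mathcal A^+=\GS^+\cup\{U\in\B:\max U\ge a\}.
$$
These sets are closed, disjoint and shift invariant. They lie at a positive distance from each other. Otherwise there would be asymptotically equal sequences in the two sets. Their heights would stay in a compact subset of $(0,\infty)$, and after shifts they would have a common limit point. Decrease $\rho$ so that it is smaller than this distance.

Take $\Phi^1\in\Hull$ with a ground state $U^1$. Choose $t_n,\lambda_n,t_n'\to\infty$ such that $\lambda_n/t_n\to\infty$, $t_n'/\lambda_n\to\infty$, and
$$
(F_0)_{t_n}\to\Phi^0,\qquad (F_0)_{t_n'}\to\Phi^0,\qquad (F_0)_{\lambda_n}\to\Phi^1 .
$$
The function
$$
d_n(u)=\max\big\{\dist(u,\delta_{t_n}\mathcal A^+),\ \dist(u,\delta_{t_n'}\mathcal A^-)\big\}
$$
measures the distance from the ground states with scales between $t_n$ and $t_n'$.

2. We claim that
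\begin{equation}\label{claim}
\left.\begin{gathered}n_k\to\infty,\quad d_{n_k}(u_k)<\rho,\\ G'(u_k)\to0,\quad\limsup G(u_k)\le c_\infty\end{gathered}\right\}\quad\Longrightarrow\quad d_{n_k}(u_k)\to0 .
\end{equation}
The heights on $\delta_{t_n}\mathcal A^+$ are at least $t_n/a$, so Lemma~\ref{local}(b) applies. Along a subsequence, $u_k$ is asymptotically a shift of $\delta_{s_k}U$, where $s_k\to\infty$, $(F_0)_{s_k}\to\Phi$ and $U\in\GS(\Phi)$.

Let $t$ stand for $t_{n_k}$ or $t'_{n_k}$. If $s_k/t$ tends to $0$ or $\infty$, then $\delta_{s_k/t}U\in\mathcal A^-\cup\mathcal A^+$ for large $k$. If $s_k/t\to s\in(0,\infty)$, then $\Phi=\Phi^0_s$ and $\delta_sU\in\GS(\Phi^0)$. In all cases $\dist(u_k,\delta_t(\mathcal A^-\cup\mathcal A^+))\to0$. Since $d_{n_k}(u_k)<\rho<\dist(\mathcal A^-,\mathcal A^+)$, the claim follows.

3. Let $x_n\in\Omega$ converge to a maximum point of $K$ so slowly that $\lambda_n^{2/(N-2)}\dist(x_n,\partial\Omega)\to\infty$. Let $\phi_n\in C_0^\infty(\R^N)$ converge to $U^1$, with supports that grow sufficiently slowly. Fix a small $\theta_0>0$ and define paths in $\D_0^{1,2}(\Omega)$ by
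$$
\gamma_n(\theta)=\big(\delta_{\lambda_n}[\phi_n(\cdot/\theta)]\big)(\cdot-x_n),\qquad|\theta-1|\le\theta_0 .
$$
For large $n$ we have $d_n<\rho/4$ on $\gamma_n$. As in \eqref{limitF}, uniformly in $\theta$,
$$
\|\gamma_n(\theta)\|^2\to\theta^{N-2}E,\qquad G(\gamma_n(\theta))\to\Big(\frac{\theta^{N-2}}2-\frac{\theta^N}p\Big)E .
$$
The last expression has its strict maximum $c_\infty$ at $\theta=1$. Put $c_n=\max_\theta G(\gamma_n(\theta))$, so that $c_n\to c_\infty$, and let
$$
O_n=\{u:\ d_n(u)<\rho,\ G(u)\le c_n\}.
$$
By \eqref{claim} there is $\eta>0$ such that, for large $n$, $\|G'\|\ge\eta$ on $O_n\cap\{\rho/4\le d_n\le\rho/2\}$. Fix $0<\eps<\eta\rho/16$ such that $G<c_\infty-\eps$ at the ends of $\gamma_n$ for large $n$. By Lemma~\ref{local}(a), for large $n$ we also have $c_n<c_\infty+\eps$ and
\begin{equation}\label{sphere}
G>c_\infty-\eps/2\quad\text{on }O_n\cap\{\|u\|^2=E\}.
\end{equation}

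4. We show that $\inf_{O_n}\|G'\|=0$ for these $n$. Suppose not. Take a locally Lipschitz pseudo-gradient field $X$ with $\|X\|\le1$ and $\langle G',X\rangle\ge\frac12\|G'\|$. Deform $\gamma_n$ along $-\chi(G)X$, where $\chi$ is a Lipschitz cut-off that vanishes below $c_\infty-\eps$ and equals $1$ above $c_\infty-\eps/2$.

Along each trajectory $G$ decreases by less than $2\eps$, whereas a passage from $d_n=\rho/4$ to $d_n=\rho/2$ would cost at least $\eta\rho/8$. So all trajectories exist for all time and stay in $O_n$. After a finite time the path lies in $\{G\le c_\infty-\eps/2\}$. Its ends have not moved, so it still crosses the sphere $\|u\|^2=E$. This contradicts \eqref{sphere}.

5. Let $u_{n,j}\in O_n$ satisfy $G'(u_{n,j})\to0$ as $j\to\infty$. Choose $U_{n,j}\in\delta_{t_n}\mathcal A^+$ and $V_{n,j}\in\delta_{t_n'}\mathcal A^-$ at distance less than $\min(\rho,d_n(u_{n,j})+1/j)$ from $u_{n,j}$. Apply \eqref{claim} and Lemma~\ref{local}(b) to diagonal sequences. We find that $\eta_n=\limsup_jd_n(u_{n,j})$ tends to zero, and that for large $n$ the maximum points of $U_{n,j}$ are bounded in $j$.

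The heights of $U_{n,j}$ are at least $t_n/a$. They are also bounded in $j$, since the heights of $V_{n,j}$ are bounded and $\|U_{n,j}-V_{n,j}\|^2<E$. So, along a subsequence in $j$, we have $U_{n,j}\to U_n\in\B$ and $u_{n,j}\rightharpoonup u_n$.

The weak limit $u_n$ is a critical point of $G$, and $\|u_n-U_n\|\le\eta_n$. Hence $\|u_n\|^2\to E$. Lemma~\ref{local}(b) now gives $G(u_n)\to c_\infty$ and $\|u_n\|_{L^\infty}\to\infty$. Each $u_n$ is nonnegative, bounded by \cite{BK}, and positive by the strong maximum principle.
\end{proof}

\begin{theorem}\label{main}
Let $N\in\{3,4\}$, and let $f$ satisfy the assumptions of this section. If $F_0(s)/s^{2^*}$ has no limit as $s\to\infty$, then \eqref{eq} has a sequence of bounded positive solutions $u_n$ with $\|u_n\|_{L^\infty}\to\infty$ and $G(u_n)\to c_\infty$.
\end{theorem}

\begin{proof}
Otherwise, by Theorem~\ref{exist}, no element of $\Hull$ splits. By Theorem~\ref{rigid}, $\Hull$ then consists of the single function $\kappa S^{p/2}s_+^p$. Therefore $F_0(t)/t^p=(F_0)_t(1)$ converges as $t\to\infty$, a contradiction.
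\end{proof}

\begin{corollary}
Let $N\in\{3,4\}$, and let $f=F'$ be independent of $x$.

{\rm(i)} If $F\in C^1$ is selfsimilar and $\sup F>0$, then either $F$ is a multiple of $s^{2^*}$, or \eqref{eq} has infinitely many positive solutions in every bounded $C^1$ domain.

{\rm(ii)} If $f\ge0$ satisfies {\rm(A)} in some domain, and the positive solutions in that domain are uniformly bounded, then $F(s)/s^{2^*}$ converges as $s\to\infty$.
\end{corollary}

\begin{remark}\rm
In case (i), $G\ge c_\infty$ on the sphere $\|u\|^2=E$, which every mountain pass path crosses. So the hypothesis $c<c_\infty$ of \cite{T} fails in every domain.
\end{remark}

\begin{theorem}\label{high}
Let $N\ge5$. The conclusion of Theorem~\ref{exist} holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\limsup_{s\to\infty}F_0(s)/s^p>N^p\liminf_{s\to\infty}F_0(s)/s^p$.
\item[\rm(b)] $F_0(s)/s^p$ has no limit as $s\to\infty$, but $(F_0)_t(s)-(F_0)_t(1)s^p\to0$ as $t\to\infty$ for every $s>0$.
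\item[\rm(c)] $F_0$ is selfsimilar, $f_0$ is locally Lipschitz, and the Dirichlet problem for $-\Delta u=f_0(u)$ has a bounded positive solution in some ball.
\item[\rm(d)] $F_0(s)=s^p(1+\eps\psi(\log s))$, where $\psi\in C^1$ is periodic and nonconstant, and $0<\eps<\eps_0(\psi,N)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that no element of $\Hull$ splits. By Lemma~\ref{heights}, each of them is increasing and has radial ground states of every height.

(a) Let $\Phi,\Psi\in\Hull$. A radial ground state of $\Phi$ of height $1$ satisfies $|U'|^2\le2\Phi(1)$. Hence $U\ge2/N$ on the ball of radius $\frac{N-2}N(2\Phi(1))^{-1/2}$, and the capacity of this ball gives a lower bound for $E$. Inequality \eqref{class} for $\Psi$, applied to $\min(1,|x|^{2-N})$, gives an upper bound. Together they read
$$
4N^{-N}(2\Phi(1))^{-\frac{N-2}2}\le\frac E{\omega(N-2)^{N-1}}\le(2\Psi(1))^{-\frac{N-2}2}.
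$$
Thus $\Psi(1)\le N^p\Phi(1)$, contrary to (a).

(b) Here $\Hull$ consists of multiples of $s^p$, and it has more than one element. Only one of them can have a ground state.

(c) By uniqueness for the radial initial value problem, every radial solution with a positive value at the origin is a ground state, and so never vanishes. But a positive solution in a ball is radial \cite{GNN}.

(d) Suppose that $F_0$ does not split for a sequence $\eps\to0$. After multiplication by constants tending to $1$, which does not affect splitting, these functions have the same best constant. Their radial ground states of a given height $t$ converge, by Lemma~\ref{basic}, to an extremal of the Sobolev inequality of height $t$. Up to a scaling in $x$ this is $tW$, where $W=(1+|x|^2)^{-(N-2)/2}$ \cite{Ta}.

Each ground state maximizes $\int F_0$ among its own dilations. In the limit, every $t$ is a maximum point of $t\mapsto\int W^p\psi(\log t+\log W)$, so this function is constant. On the other hand, for real $\theta$,
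$$
\int_{\R^N}W^{p+i\theta}=\pi^{N/2}\,\frac{\Gamma\big(\frac N2+i\theta\frac{N-2}2\big)}{\Gamma\big(N+i\theta\frac{N-2}2\big)}\ne0 .
$$
Hence all nonconstant Fourier modes of $\psi$ vanish, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Positivity of the dissipation}

\begin{lemma}\label{ineq}
Let $N\in\{3,4\}$, $0<\sigma<1$ and $y\ge-1$. The function \eqref{D} satisfies $D(\sigma,y)\ge0$, with equality only for $y=\bar y(\sigma)$.
\end{lemma}

\begin{proof}
Fix $\sigma$. Let $k=\sqrt{1+y}$ and $w=(1-\sigma)/\sigma>0$, so that $y=\bar y(\sigma)$ means $k=w$. At this point $b=-w$, $Q=2w^2(1+w)$ and $QL''=m\sigma\Pi(\sigma)$. Substituting these values and \eqref{Lg} into $D$ and $D_y$, and using $\nu+m=\frac N2-1$, we find that
$$
D=D_y=0\qquad\text{at }k=w .
$$
For all $y>-1$,
\begin{equation}\label{Dyy}
D_{yy}=-L''\Big(Q\,\frac{m-2-(m+4)k}{2k^2(1+k)}+\nu\Big(2-\frac1\sigma\Big)+b+2Q_y\Big).
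\end{equation}
Convexity and concavity below refer to the variable $y$.

1. Let $N=3$. Then \eqref{Dyy} reads $D_{yy}=-\frac{\sigma L''}{2k(1+k)}P(k)$, where
$$
P(k)=6k^3+(2w^2-6w-2)k^2+(5w^2+6w-5)k-3w^2(w^2+4w+5).
$$
We have $P(0)<0$ and $P(w)=-w(1+w)^2(w+5)<0$.

Suppose that $P$ has three positive zeros, counted with multiplicity. Then $5w^2+6w>5$, so $w>1/2$, and the product of the zeros exceeds $9/10$. But their sum is $(1+3w-w^2)/3\le13/12$, which contradicts the inequality of means. So $P$ has exactly one positive zero $k_0$, and $k_0>w$.

Thus $D$ is strictly convex for $k<k_0$, and hence positive for $k\le k_0$, $k\ne w$. For $k>k_0$ it is concave, and
$$
\lim_{y\to\infty}\frac Dy=\nu g(\sigma)+\frac\sigma2g'(\sigma)=\frac{\sigma^4(3-2\sigma)}{10}>0 .
$$
So it is increasing, and therefore positive, there as well.

2. Let $N=4$. Then $D_{yy}=-\frac{3\sigma L''}{4k^2(1+k)}P(k)$, where now
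$$
P(k)=-3k^5+9k^4+(6w^2-8w-2)k^3+(6w^2+8w-10)k^2+(1-3k)A
$$
and $A=w^4+4w^3+6w^2$. We have $P(0)>0$ and $P(w)=-4w^2(1+w)^2<0$.

For $0<k\le1$, we use $36k^2-15k^3\le21k$ and $18w^2-24w+15>0$ to get
\begin{align*}
P'(k)/k&\le(18w^2-24w+15)k+12w^2+16w-20-3A\\
&\le-3w^4-w(12w^2-12w+8)-5<0 .
\end{align*}
For $k=1+j$ with $j\ge0$,
\begin{align*}
-P(k)={}&3j(w^2-j^2-j+2)^2+2w^4+(6-7j+4j^2)+5j^3\\
&+w\big[(12j+8)w^2-6j(3j+4)w+8j(1+j)^2\big].
\end{align*}
The square bracket is a quadratic in $w$ with discriminant $-4j(15j^3+40j^2+80j+64)\le0$, so $P(k)<0$. Hence $P$ has exactly one positive zero $k_0$, and $k_0<w$.

Thus $D$ is strictly convex for $k>k_0$, and hence positive for $k\ge k_0$, $k\ne w$. It is concave for $k<k_0$, so it remains to check that $D(\sigma,-1)>0$. Let $a=1-9\sigma^2+16\sigma^3$, which is positive on $[0,1]$. From \eqref{D},
$$
\frac{2\sigma^3}a\,D(\sigma,-1)=I(1)-I(\sigma)-\frac{\sigma^2(1+7\sigma^2)}a\,\Pi(\sigma).
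$$
The right hand side vanishes at $\sigma=1$, and its derivative is
$$
-\frac{12\,\sigma^6(1-\sigma)^6}{a^2}\Big(1+\sigma(1-5\sigma+7\sigma^2)+4\sigma^4\Big)<0 .
$$
So it is positive for $0<\sigma<1$.
\end{proof}

\begin{remark}\rm
This lemma is the only place where $N\le4$ is used. For any $N$ and $m$, formula \eqref{Dyy} gives $D_{yy}=\big(N-1+\frac{4-N}{2\sigma}\big)L''$ at $y=\bar y(\sigma)$. Hence no choice of $m$ makes $D$ nonnegative when $N\ge5$.
\end{remark}

\subsection{Cocompactness in $\D^{1,2}(\R^N)$}

The following statement goes back to Lions \cite{Lions} and Solimini \cite{So}. It is contained in \cite[Theorem 6.1]{T}.

\begin{theorem}\label{cocompact}
Let $u_k$ be bounded in $\D^{1,2}(\R^N)$, and suppose that it does not tend to zero in $L^{2^*}(\R^N)$. Then there are $t_k>0$ and $x_k\in\R^N$ such that a subsequence of $\delta_{t_k}(u_k(\cdot+x_k))$ has a nonzero weak limit.
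\end{theorem}

\end{document}
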